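\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\begin{document}
\title{Sharp polyhedral approximation of metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ntalampekos and Romney proved that every metric surface $X$ of locally finite Hausdorff $2$-measure is a limit of polyhedral surfaces whose areas exceed that of $X$ by at most a universal factor. They conjectured that the optimal factor is $4/\pi$. We prove this conjecture. The surface may be non-compact and have boundary, and it need not be a length space.

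We also find all the measures that occur as limits of the polyhedral areas. They are exactly those which dominate the inscribed Riemannian area of a canonical rectifiable subset of $X$. For approximation by Finsler surfaces, the factor is one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{metric surface} is a metric space $(X,d)$ that has locally finite Hausdorff $2$-measure $\Hm^2$ and is homeomorphic to a connected $2$-manifold, with or without boundary.

We call a length metric on $X$ \emph{polyhedral} if it induces the topology of $X$ and arises from a locally finite gluing of Euclidean triangles along their sides. A metric inducing the topology of $X$ is \emph{locally polyhedral} if it agrees near every point with one such metric. A \emph{polyhedral approximation} of $(X,d)$ is a sequence $(d_n)$ of locally polyhedral metrics on $X$ that converges to $d$ uniformly on $X\times X$.

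Ntalampekos and Romney showed that metric surfaces can be approximated by polyhedral ones with controlled area. They first treated length surfaces \cite{NR23}, using the triangulations of \cite{CR22}, and then the general case \cite[Theorem 1.1]{NR26}. Their theorem provides surfaces $X_n$ homeomorphic to $X$ with locally polyhedral metrics, proper embeddings $f_n\colon X_n\to X$, and retractions $X\to f_n(X_n)$. These maps are $\eps_n$-isometries with $\eps_n\to0$, and
\begin{equation}\label{eq:NR}
 \limsup_{n\to\infty}\Hm^2\bigl(f_n^{-1}(A)\bigr)\le K\,\Hm^2(A)
 \quad\text{for every compact }A\subset X,
\end{equation}
where $K$ is an absolute constant. This result underlies their uniformization theorem for metric surfaces. A version for manifolds of higher dimension, under additional hypotheses, is given in \cite{MS}.

The unit square with the $\ell^\infty$-distance shows that $K\ge4/\pi$. In the discussion after \cite[Theorem 1.1]{NR26}, it is conjectured that $4/\pi$ is the optimal value.

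\subsection{The optimal constant}
Our first result confirms the conjecture.

\begin{thm}\label{thm:main}
Every metric surface $(X,d)$ has a polyhedral approximation $(d_n)$ such that
\[
 \limsup_{n\to\infty}\Hm^2_{d_n}(A)\le\frac4\pi\,\Hm^2_d(A)
 \quad\text{for every compact }A\subset X.
\]
If $d$ is a length metric, the $d_n$ can be taken to be polyhedral length metrics.
\end{thm}

So \eqref{eq:NR} holds with $K=4/\pi$. Moreover, the embeddings $f_n$ can be chosen to be onto, which makes the retractions trivial. The proof gives the same statement with smooth Riemannian metrics in place of polyhedral ones.

\subsection{The limit measures}
The factor $4/\pi$ reflects the worst case. We next determine how much area is needed for each individual surface.

A countably $2$-rectifiable set $E\subset X$ has a tangent norm at $\Hm^2$-almost every point $x\in E$, unique up to linear isometry \cite{Kir94}. Let $\theta(x)$ be the area of its unit ball divided by the area of the largest ellipse contained in that ball. Then $1\le\theta\le4/\pi$, and $\theta(x)=1$ precisely when the norm is Euclidean. The measure $\theta\,\Hm^2|_E$ is the \emph{inscribed Riemannian area} of Ivanov \cite{Iva09}. In the following, Radon measures converge \emph{weakly} if the integrals of all compactly supported continuous functions converge.

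\begin{thm}\label{thm:measures}
For every metric surface $(X,d)$ there is a countably $2$-rectifiable Borel set $E\subset\Int X$ with the following property. A Radon measure $m$ on $X$ is the weak limit of $\Hm^2_{d_n}$ for some polyhedral approximation $(d_n)$ if and only if
\[
 m\ge\theta\,\Hm^2|_E .
\]
If $d$ is a length metric, every such $m$ is obtained with polyhedral length metrics.
\end{thm}

The property determines $E$ up to a null set. Taking $m=\Hm^2_d$, we see that $(X,d,\Hm^2_d)$ can be approximated without any loss or gain of area if and only if almost all tangent norms of $E$ are Euclidean. The loss also disappears if we enlarge the class of approximating surfaces.

\begin{prop}\label{prop:finsler}
For every metric surface $(X,d)$ there are metrics $d_n$ on $X$, each agreeing locally with a continuous reversible Finsler metric, such that $d_n\to d$ uniformly and
\[
 \limsup_{n\to\infty}\Hm^2_{d_n}(A)\le\Hm^2_d(A\cap E)
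 \quad\text{for every compact }A\subset X.
\]
If $d$ is a length metric, the $d_n$ can be taken to be Finsler length metrics.
\end{prop}

\subsection{The method}
The construction in \cite{NR23,NR26} fills in small triangles one at a time, and each filling loses a constant factor. We start instead from a monotone Sobolev parametrization of $X$, which exists by \cite{NR26}; for length surfaces see also \cite{MW25,NR23}. We replace its metric differential by the field of inscribed ellipses and mollify. The result is a Riemannian metric with the correct area, whose distances are almost at least those of $X$.

These distances may be much too large, because a parametrization sees only almost every path, whereas the distances of $X$ can be realized by exceptional paths. To recover them we adapt the idea behind Ikonen's Carath\'eodory theorem for quasiconformal Jordan domains \cite{Iko21}. There, following \cite{Raj17}, a neighbourhood of an arc is sliced by the distance from that arc. Finiteness of the area controls the lengths of the slices, however irregular the surface is near the arc \cite[Lemma 3.2]{Iko21}.

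We use the same slices to collapse a neighbourhood of a shortest path onto the path. A slice at distance about $s$ has to be moved by about $s$. By the coarea inequality, the area swept out is then comparable to the area of the neighbourhood, which tends to zero with $s$. Lemma \ref{lem:collapse} carries this out in integrated form, with a Lipschitz cut-off in the distance variable. The other half of Ikonen's argument, the choice of good circles by integration in polar coordinates, enters our lower bound for the area. There we combine it with the use of John's theorem due to Burago and Ivanov \cite{BI95}.

\subsection{Outline}
Section \ref{sec:prelim} contains the preliminaries and the definition of $E$. In Section \ref{sec:paths}, we construct Riemannian metrics with nearly optimal area and prescribed short paths. Theorem \ref{thm:main} and Proposition \ref{prop:finsler} are proved in Section \ref{sec:approx}, and Theorem \ref{thm:measures} in Section \ref{sec:measures}. Section \ref{sec:conc} has some concluding remarks.

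\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix a metric surface $(X,d)$, a smooth structure on it, and an auxiliary smooth Riemannian norm $|\cdot|$ on its tangent bundle. Since $X$ is separable, we may regard it as a subset of $\ell^\infty$, whose norm is denoted by $\norm{\cdot}$.

Balls, diameters and neighbourhoods refer to $d$. We write $N(A,r)$ and $\overline N(A,r)$ for the points of $X$ whose distance from $A$ is less than $r$ and at most $r$, respectively. If $A$ is compact, so is $\overline N(A,r)$ for small $r$. A \emph{shortest path} is a path whose length equals the distance between its endpoints. For a locally Lipschitz map $Q$, we let $\Lip Q(x)$ be the limit, as $r\to0$, of the Lipschitz constant of $Q|_{B(x,r)}$.

A \emph{majorant} is a continuous function $X\to(0,\infty)$. Given a locally finite family of compact sets and a positive number for each of them, there is a majorant that is below these numbers on the respective sets.

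\subsection{Gauges}\label{sec:gauges}
By a \emph{gauge} on $\R^2$ we mean the square of a seminorm. It is \emph{non-degenerate} if the seminorm is a norm, and \emph{quadratic} if it is a quadratic form. Sums and averages of gauges are gauges. We set
\[
 J(q)=\frac{\pi}{\mathcal L^2(\{q\le1\})},
\]
so that $J(q)=0$ for degenerate $q$, and $J(q)=\sqrt{\det q}$ for quadratic $q$. The function $J$ is continuous and increasing. It satisfies $J(tq)=tJ(q)$ and $J(q)\le\max_{|w|=1}q(w)$.

If $q$ is non-degenerate, let $q^{*}$ be the quadratic form whose unit ball is the ellipse of largest area in $\{q\le1\}$. A degenerate gauge is quadratic, and we then set $q^*=q$. By John's theorem and the volume ratio inequality \cite{Bal91},
\begin{equation}\label{eq:john}
 q\le q^*\le 2q
 \quad\text{and}\quad
 J(q)\le J(q^*)\le\frac4\pi J(q).
\end{equation}

A \emph{gauge field} on a smooth surface is a measurable and locally integrable choice of a gauge on each tangent plane. Its \emph{area} $a_q$ is the measure given in charts by $J(q)\,d\mathcal L^2$. If $q_n\to q$ in $L^1$ on a compact set, then $J(q_n)\to J(q)$ in $L^1$ on that set, by the generalized dominated convergence theorem.

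If $q$ is continuous near a piecewise smooth path $\beta$, we write $\ell_q(\beta)=\int q(\beta')^{1/2}\,dt$. A continuous non-degenerate gauge field is a reversible Finsler metric, and it is Riemannian if it is quadratic. It defines a length metric $d_q$, whose Hausdorff $2$-measure is $a_q$.

\begin{defi}
A gauge field $q$ on $X$ \emph{dominates} a continuous map $u\colon X\to\ell^\infty$ if every coordinate $u^j$ belongs to $W^{1,2}_{\loc}$, up to the boundary, and at almost every point $(du^j(w))^2\le q(w)$ for all tangent vectors $w$.
\end{defi}

\subsection{Monotone parametrizations}\label{sec:param}
We refer to \cite{HKST15} for Sobolev maps with values in a metric space. The following is contained in \cite[Theorem 1.3]{NR26}, applied to $\Int X$, together with the analytic description of weak quasiconformality recalled after \cite[Theorem 1.2]{NR26}.

\begin{thm}\label{thm:unif}
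There are a Riemannian surface $Z$ without boundary and a continuous, proper, surjective and cell-like map $h\colon Z\to\Int X$ that belongs to $N^{1,2}_{\loc}(Z,X)$.
\end{thm}

In particular, the fibres of $h$ are continua. A proper cell-like surjection between surfaces without boundary can be approximated by homeomorphisms, with an error prescribed by any positive continuous function \cite[Theorem A]{Sie72}. In the same sense, a homeomorphism between smooth surfaces can be approximated by diffeomorphisms \cite[Theorem 6.3]{Mun60}. Hence $h$ can be so approximated by diffeomorphisms $Z\to\Int X$.

At almost every $z\in Z$, the map $h$ has an approximate metric differential. This is a seminorm $s_z$, and $q_h(z)=s_z^2$ is a gauge field. Almost all of $Z$ is covered by countably many compact sets $F_i$, each inside a chart, such that $h|_{F_i}$ is Lipschitz, $q_h|_{F_i}$ is continuous, and for $z\in F_i$,
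\begin{equation}\label{eq:md}
 \sup_{z',z''\in F_i,\ |z'-z|,|z''-z|\le r}
 \bigl|d(h(z'),h(z''))-s_z(z'-z'')\bigr|=o(r);
\end{equation}
see \cite[Proposition 4.3]{LW17}. We define
\[
 E=h\Bigl(\Bigl\{z\in\bigcup_iF_i\colon s_z\text{ is a norm}\Bigr\}\Bigr)
 \quad\text{and}\quad
 \nu=\theta\,\Hm^2|_E .
\]
The set $E$ is $\sigma$-compact and countably $2$-rectifiable. By \eqref{eq:john}, we have $\nu\le(4/\pi)\Hm^2$, so $\nu$ is a Radon measure on $X$.

\begin{lemm}\label{lem:push}
The push-forwards of $a_{q_h}$ and $a_{q_h^*}$ under $h$ are $\Hm^2|_E$ and $\nu$, respectively.
\end{lemm}

\begin{proof}
In each chart of a countable atlas, choose a countable dense family of horizontal and of vertical segments along which $h$ is absolutely continuous. Every non-degenerate continuum in $Z$ meets one of these segments. So the points whose fibre is not a singleton lie on countably many rectifiable curves, and they form an $\Hm^2$-null set.

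The first claim now follows from the area formula \cite{Kir94} on the sets $F_i$. For almost every $x=h(z)\in E$, the tangent norm of $E$ at $x$ is isometric to $s_z$, so $J(q_h^*(z))=\theta(x)J(q_h(z))$. This gives the second claim.
\end{proof}

We use the parametrization in the following form.

\begin{lemm}\label{lem:k}
For every majorant $\delta$ there are a continuous map $k\colon X\to X$ and a quadratic gauge field $q_0$ on $X$ such that:
\begin{enumerate}[label=(\roman*)]
\item $d(k(x),x)<\delta(x)$ for all $x\in X$;
\item $a_{q_0}(k^{-1}(A))\le\nu(A)$ for all Borel sets $A\subset X$;
\item $((\Lip Q)\circ k)^2q_0$ dominates $Q\circ k$ for every locally Lipschitz $Q\colon X\to\ell^\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
By pushing along a collar, we obtain a smooth proper embedding $\kappa\colon X\to\Int X$ with $d(\kappa(x),x)<\delta(x)/2$. Let $H\colon Z\to\Int X$ be a diffeomorphism, and set
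\[
 \psi=H^{-1}\circ\kappa,\qquad k=h\circ\psi,
\]
with $q_0$ the pull-back of $q_h^*$ under $\psi$. If $H$ is close enough to $h$, then (i) holds. Since $\psi$ is injective, (ii) follows from Lemma \ref{lem:push}.

Each function $Q^j\circ h$ belongs to $W^{1,2}_{\loc}(Z)$. At almost every $z$, its differential is an approximate differential, and so it is bounded by $\Lip Q(h(z))\,s_z$. As $q_h\le q_h^*$, this gives (iii).
\end{proof}

\section{Riemannian metrics with prescribed short paths}\label{sec:paths}

The following proposition is the core of the paper.

\begin{prop}\label{prop:core}
Let $\eps>0$. There are a continuous Riemannian metric $g$ on $X$ and a map $u\colon X\to\ell^\infty$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\norm{u(x)-x}\le\eps$ and $\norm{u(x)-u(y)}\le d_g(x,y)$ for all $x,y\in X$;
\item $a_g(A)\le\nu(N(A,\eps))+\eps$ for all Borel sets $A\subset X$.
\end{enumerate}
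Suppose further that $d$ is a length metric. Let $(x_i,y_i)$ be countably many pairs of distinct points such that the balls $B_i=\overline B(x_i,2d(x_i,y_i))$ are compact and form a locally finite family, and let $\eta_i>0$. Then we can also require that:
\begin{enumerate}[label=(\alph*),start=3]
\item each $x_i$ is joined to $y_i$ by a piecewise smooth path $\beta_i$ in $B_i$ with $\ell_g(\beta_i)\le d(x_i,y_i)+\eta_i$.
\end{enumerate}
\end{prop}

We derive it from three lemmas. A \emph{geodesic graph} is a locally finite topological graph in $X$, without isolated vertices, whose edges are shortest paths. We write $\ell_e$ for the length of an edge $e$.

\begin{lemm}\label{lem:graph}
For pairs $(x_i,y_i)$ as in Proposition \ref{prop:core}, there is a geodesic graph in which every $x_i$ is joined to $y_i$ by a shortest path of $X$ consisting of finitely many edges.
\end{lemm}

\begin{lemm}\label{lem:collapse}
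Let $\eps>0$, and let $G$ be a geodesic graph with a number $\eta_e>0$ for each edge $e$. Assume that $d$ is a length metric or that $G$ is empty. Then there are a continuous map $u_0\colon X\to\ell^\infty$ and a quadratic gauge field $q$ dominating it, such that
\[
 \norm{u_0(x)-x}\le\eps/2
 \quad\text{and}\quad
 a_q(A)\le\nu(N(A,\eps))+\eps/2
\]
for all $x\in X$ and all Borel sets $A$. Moreover, the endpoints of each edge $e$ are joined by a piecewise smooth path $\beta_e$ in $N(e,\eta_e)$ such that $q$ is continuous near $\beta_e$ and $\ell_q(\beta_e)\le\ell_e+\eta_e$. The paths $\beta_e$ form a locally finite family.
\end{lemm}

\begin{lemm}\label{lem:smooth}
Let a gauge field $q$ dominate $u_0\colon X\to\ell^\infty$. Let $(\beta_e)$ be a locally finite family of piecewise smooth paths near which $q$ is continuous, and let $\eps,\eta_e>0$. Then there are a continuous non-degenerate gauge field $g$ and a $1$-Lipschitz map $u\colon(X,d_g)\to\ell^\infty$ such that
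\[
 \norm{u-u_0}\le\eps/2,\qquad
 a_g(A)\le a_q(A)+\eps/2,\qquad
 \ell_g(\beta_e)\le\ell_q(\beta_e)+\eta_e
\]
for all Borel sets $A$ and all $e$. If $q$ is quadratic, so is $g$.
\end{lemm}

\begin{proof}[Proof of Proposition \ref{prop:core} assuming the lemmas]
If no pairs are given, apply Lemma \ref{lem:collapse} to the empty graph, and then Lemma \ref{lem:smooth}.

Otherwise, use the graph from Lemma \ref{lem:graph}. The edge path from $x_i$ to $y_i$ lies in $\overline B(x_i,d(x_i,y_i))$, so each edge is used by only finitely many of these paths. Hence we can choose the $\eta_e$ so that, for every $i$, the sum of $2\eta_e$ over the edges of the $i$th path is at most $\min\{\eta_i,d(x_i,y_i)\}$. Apply Lemmas \ref{lem:collapse} and \ref{lem:smooth}, and let $\beta_i$ be the concatenation of the corresponding paths $\beta_e$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:graph}}
A similar statement is used in \cite{PS19}. Since $B_i$ is compact and $d$ is a length metric, there is a shortest path $\gamma_i$ from $x_i$ to $y_i$. Suppose that a finite geodesic graph $G_{i-1}$ has been constructed for the first $i-1$ pairs.

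Let $s_0$ be the initial time of $\gamma_i$. Given $s_l$, let $t_{l+1}\ge s_l$ be the first time at which $\gamma_i$ meets an edge of $G_{i-1}$ that has not yet been selected. Select such an edge, and let $s_{l+1}$ be the last time at which $\gamma_i$ meets it. We replace $\gamma_i|_{[t_{l+1},s_{l+1}]}$ by the subarc of the selected edge with the same endpoints. Both are shortest paths, so the length does not change.

This process stops after finitely many steps. The parts of $\gamma_i$ that remain are finitely many shortest paths whose interiors miss $G_{i-1}$. We add them as new edges, and subdivide so that their endpoints, as well as $x_i$, $y_i$ and the points $\gamma_i(t_l)$, $\gamma_i(s_l)$, become vertices. This defines $G_i$.

All edges and vertices created at step $i$ lie in $B_i$. As the balls $B_i$ form a locally finite family, each edge is subdivided only finitely often, and the union of the $G_i$ is a geodesic graph. \qed

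\subsection{Proof of Lemma \ref{lem:collapse}}
If $G$ is empty, we take $u_0=k$ and $q=q_0$ from Lemma \ref{lem:k} with $\delta=\eps/2$. So assume that $d$ is a length metric. We parametrize each edge by arc length, $\gamma_e\colon[0,\ell_e]\to X$. When an edge $e$ is under discussion, we write $v=\gamma_e(0)$ and $v'=\gamma_e(\ell_e)$.

\subsubsection*{Step 1: collapsing near the vertices}
For each vertex $v$ choose $0<r_v\le\eps/100$ so that the balls $\overline B(v,3r_v)$ are compact and disjoint, form a locally finite family, and meet only the edges ending at $v$. We require that $r_v\le\min\{\ell_e,\eta_e\}/12$ for these edges. Since points have $\nu$-measure zero, we may also require that
\[
 \sum_v\nu(\overline B(v,2r_v))\le\eps/900 .
\]
Let $\chi\colon[0,\infty)\to[0,1]$ equal $0$ on $[0,1]$, equal $1$ on $[2,\infty)$, and be affine in between. Define $P\colon X\to\ell^\infty$ by
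\[
 P(x)=v+\chi\bigl(d(x,v)/r_v\bigr)(x-v)\quad\text{for }x\in B(v,3r_v),
\]
and by $P(x)=x$ elsewhere. This map is locally $3$-Lipschitz, and hence $3$-Lipschitz because $d$ is a length metric.

Let $c_e=P\circ\gamma_e$, extended to $\R$ by constants. This curve equals $v$ on $(-\infty,r_v]$, equals $v'$ on $[\ell_e-r_{v'},\infty)$, and agrees with $\gamma_e$ on $[2r_v,\ell_e-2r_{v'}]$. So there is a continuous function $m_e\colon\R\to[0,3]$ with $m_e\ge\Lip c_e$ that vanishes outside $(7r_v/8,\ell_e-7r_{v'}/8)$ and equals $1$ on $[3r_v,\ell_e-3r_{v'}]$. It satisfies
\begin{equation}\label{eq:m}
 \int_\R m_e\,dt\le\ell_e+6(r_v+r_{v'})\le\ell_e+\eta_e .
\end{equation}

\subsubsection*{Step 2: collapsing near the edges}
Let $I_e=[r_v/2,\ell_e-r_{v'}/2]$. The arcs $e'=\gamma_e(I_e)$ are compact and pairwise disjoint, and they have $\nu$-measure zero. Choose $0<s_e\le\min\{r_v,r_{v'}\}/16$ so that the sets $\overline N(e',3s_e)$ are compact and disjoint, form a locally finite family, and miss the balls $\overline B(v'',2r_{v''})$ of all vertices $v''\ne v,v'$. We also require that
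\[
 \sum_e\nu(\overline N(e',2s_e))\le\eps/900 .
\]
Consider the functions
\[
 t_e(x)=\min\{d(v,x),\ell_e\}
 \quad\text{and}\quad
 \tau_e(x)=1-\chi\bigl(d(x,e')/s_e\bigr).
\]
The first is $1$-Lipschitz, and $t_e(\gamma_e(t))=t$ because $e$ is a shortest path. Therefore $d(x,\gamma_e(t_e(x)))\le2d(x,e')$, and so
\begin{equation}\label{eq:displacement}
 \norm{c_e(t_e(x))-P(x)}\le12s_e
 \quad\text{for }x\in\overline N(e',2s_e).
\end{equation}
We now interpolate across the level sets of the distance from $e'$. Define
\[
 Q=(1-\tau_e)P+\tau_e\,(c_e\circ t_e)\quad\text{on }N(e',3s_e),
\]
and $Q=P$ elsewhere. The maps $P$ and $c_e\circ t_e$ are $3$-Lipschitz, and $\tau_e$ is $1/s_e$-Lipschitz. By \eqref{eq:displacement}, we have $\Lip Q\le15$, independently of the radii.

The map $Q$ equals $c_e\circ t_e$ on $N(e',s_e)$. It equals $v$ on $B(v,3r_v/4)$, since $4s_e\le r_v/4$ for the edges ending at $v$. It is the identity outside the closed set
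\[
 T=\bigcup_v\overline B(v,2r_v)\cup\bigcup_e\overline N(e',2s_e),
 \quad\text{and}\quad \nu(T)\le\eps/450 .
\]

Consider the open sets $W_v=B(v,5r_v/8)$ and $W_e=N(e',s_e/2)$. Apply Lemma \ref{lem:k} with a majorant $\delta\le\eps/100$ that satisfies $\delta\le r_v/8$ on $W_v$ and $\delta\le s_e/4$ on $W_e$. Then
\begin{equation}\label{eq:rankone}
 Q\circ k=v\ \text{ on }W_v
 \quad\text{and}\quad
 Q\circ k=c_e\circ t_e\circ k\ \text{ on }W_e .
\end{equation}
Let $q_1=225q_0$ on $k^{-1}(T)$ and $q_1=q_0$ elsewhere. This field dominates $Q\circ k$. Every Borel set $A$ is contained in $k^{-1}(N(A,\eps))$, so
\begin{equation}\label{eq:q1}
 a_{q_1}(A)\le\nu(N(A,\eps))+225\,\nu(T)\le\nu(N(A,\eps))+\eps/2 .
\end{equation}

\subsubsection*{Step 3: creating the short paths}
By \eqref{eq:rankone}, on $W_e$ the map $Q\circ k$ factors through the real-valued function $t_e\circ k$. We may therefore change this function without creating any area.

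Choose a smooth embedded arc $\alpha_e\colon I_e\to\Int X$ with $d(\alpha_e(t),\gamma_e(t))<s_e/4$ for all $t\in I_e$. It lies in $W_e$, its endpoints lie in $W_v$ and $W_{v'}$, and
\[
 |t_e(k(\alpha_e(t)))-t|<s_e/2 .
\]
Extend the function $\alpha_e(t)\mapsto t$ smoothly to a small neighbourhood of the arc, and patch it with $t_e\circ k$ using a smooth cut-off. We obtain a continuous function $b_e\in W^{1,2}(W_e)$ with these properties:
\begin{itemize}
\item $b_e$ is smooth near $\alpha_e$, and $b_e(\alpha_e(t))=t$;
\item $b_e=t_e\circ k$ outside a compact subset of $W_e$;
\item $|b_e-t_e\circ k|\le s_e$.
\end{itemize}
On $W_v\cap W_e$ we have $b_e\le3r_v/4+s_e<7r_v/8$. Thus $c_e\circ b_e=v$ and $m_e\circ b_e=0$ there. The corresponding statement holds on $W_{v'}\cap W_e$. So the following definitions are consistent:
\[
 (u_0,q)=
 \begin{cases}
  \bigl(c_e\circ b_e,\ (m_e\circ b_e)^2(db_e)^2\bigr)&\text{on }W_e,\\
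  (v,\ 0)&\text{on }W_v,\\
  (Q\circ k,\ q_1)&\text{elsewhere.}
 \end{cases}
\]

The map $u_0$ differs from $Q\circ k$ only on compact subsets of the $W_e$, so it is continuous and has Sobolev coordinates. By the chain rule, $q$ dominates $u_0$. The displacement of a point under $u_0$ is at most
\[
 \sup\delta+2\sup_v r_v+15\sup_e s_e\le\eps/2 .
\]
The field $q$ is degenerate on all the sets $W_e$ and $W_v$. Hence $a_q\le a_{q_1}$, and \eqref{eq:q1} gives the area bound.

Finally, $W_v$ and $W_{v'}$ are connected, being balls in a length space. Let $\beta_e$ run from $v$ to the initial point of $\alpha_e$ inside $W_v$, then along $\alpha_e$, and then to $v'$ inside $W_{v'}$. These paths lie in $N(e,\eta_e)$ and form a locally finite family. The field $q$ is continuous near $\beta_e$, and \eqref{eq:m} gives
\[
 \ell_q(\beta_e)=\int_{I_e}m_e\,dt\le\ell_e+\eta_e . \qed
\]

\subsection{Proof of Lemma \ref{lem:smooth}}
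Let $(\varphi_i)$ be a locally finite smooth partition of unity, with compact supports inside charts that take values in the closed upper half-plane. In the $i$th chart, and near the support of $\varphi_i$, define
\[
 u_i(x)=\int u_0(x+y)\,\omega_i(y)\,dy,
 \qquad
 q_i(x)=\int q(x+y)\,\omega_i(y)\,dy .
\]
Here $\omega_i$ is a mollifier of small scale, supported in the upper half-plane, so the definitions make sense at boundary points too. The first integral is taken coordinatewise. By Jensen's inequality, $(du_i^j)^2\le q_i$ everywhere. As the scale tends to zero, $u_i\to u_0$ uniformly in $\ell^\infty$ and $q_i\to q$ in $L^1$. Moreover, $q_i\to q$ uniformly on compact sets near which $q$ is continuous.

Fix a majorant $\vartheta\le1$. We take the scales so small that
\[
 \sum_i\varphi_i\norm{u_i-u_0}\le\eps/2
 \quad\text{and}\quad
 \sum_i\norm{u_i-u_0}\,|d\varphi_i|\le\vartheta ,
\]
and we set
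\[
 u=\sum_i\varphi_iu_i,\qquad
 \overline q=\sum_i\varphi_iq_i,\qquad
 g=(1+\vartheta)\,\overline q+2\vartheta\,|\cdot|^2 .
\]
Since $\sum_id\varphi_i=0$, each coordinate of $u$ satisfies
\[
 du^j=\sum_i\varphi_i\,du_i^j+\sum_i(u_i^j-u_0^j)\,d\varphi_i .
\]
Hence $|du^j(w)|\le\overline q(w)^{1/2}+\vartheta|w|$, and
\[
 (du^j(w))^2\le(1+\vartheta)\,\overline q(w)+(1+\vartheta^{-1})\vartheta^2|w|^2\le g(w).
\]
So $u$ is $1$-Lipschitz with respect to $d_g$.

Cover $X$ by a locally finite family of compact sets. By first choosing $\vartheta$ and then the scales, we can make $g-q$ as small as we like in $L^1$ on each of these sets, and uniformly on each path $\beta_e$. The continuity of $J$ noted in Section \ref{sec:gauges} now yields the bounds on area and length. All the operations used preserve quadratic gauges. \qed

\section{Polyhedral approximation}\label{sec:approx}

Theorem \ref{thm:main} reduces to the following statement.

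\begin{prop}\label{prop:approx}
For every $\eps>0$ there is a locally polyhedral metric $D$ on $X$ such that $|D-d|\le65\eps$ and
\begin{equation}\label{eq:area}
 \Hm^2_D(A)\le\nu(N(A,\eps))+2\eps
 \quad\text{for all Borel sets }A\subset X.
\end{equation}
If $d$ is a length metric, $D$ can be taken to be a polyhedral length metric.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:approx}]
Let $d_n$ be the metric obtained for $\eps=1/n$. If $A$ is compact, the sets $N(A,1/n)$ are eventually relatively compact, and they decrease to $A$. Therefore
\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}\Hm^2_{d_n}(A)\le\nu(A)\le\frac4\pi\,\Hm^2_d(A). \qedhere
\end{equation}
\end{proof}

The passage from Riemannian to polyhedral metrics is standard. We include the version that we need.

\begin{lemm}\label{lem:poly}
Let $g$ be a continuous Riemannian metric on $X$ and $\vartheta$ a majorant. There is a polyhedral metric $d_P$ on $X$ such that the $d_P$-length of every path lies between its lengths with respect to $g$ and $(1+\vartheta)^2g$.
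\end{lemm}

\begin{proof}
Let $\widetilde g=(1+\vartheta/2)^2g$, and take a smooth triangulation of $X$. In its affine coordinates, divide each triangle into $4^l$ similar triangles, where $l$ may depend on the triangle. If $l$ is large, $\widetilde g$ is nearly constant on each small triangle.

Replace a small triangle by the Euclidean triangle whose sides have the same $\widetilde g$-lengths. Map the sides by arc length, and extend by coning from the barycentres. The bi-Lipschitz constant of this map tends to $1$ as $l\to\infty$. Since the maps preserve arc length on the sides, the Euclidean triangles fit together, also where neighbouring values of $l$ differ. After a finite subdivision of each triangle, we have the required polyhedral metric.
\end{proof}

Lemma \ref{lem:poly} clearly also holds with a smooth Riemannian metric in place of $d_P$. For small $\vartheta$, the area of the new metric exceeds $a_g$ by at most $\eps$ on every Borel set.

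\subsection{General surfaces}\label{sec:general}
We prove the first part of Proposition \ref{prop:approx}. Take $g$ and $u$ from Proposition \ref{prop:core}, with no pairs, and $d_P$ from Lemma \ref{lem:poly}. For small $\vartheta$, the metric $d_P$ satisfies \eqref{eq:area}, and $u$ is $1$-Lipschitz with respect to $d_P$.

As in \cite{NR26}, it remains to adjust the metric at large scales. Let
\[
 D(x,y)=\inf\sum_{l=1}^{L}\min\bigl\{d_P(z_{l-1},z_l),\ d(z_{l-1},z_l)+2\eps\bigr\},
\]
where the infimum is over all finite sequences from $z_0=x$ to $z_L=y$. Each summand is at least $\norm{u(z_{l-1})-u(z_l)}$. Hence
\[
 d-2\eps\le D\le d+2\eps .
\]
Moreover, $\min\{D,2\eps\}=\min\{d_P,2\eps\}$. So $D$ is a metric that agrees locally with $d_P$, and the two have the same Hausdorff measure. \qed

\subsection{Length surfaces}\label{sec:length}
We now assume that $d$ is a length metric, and prove the second part of Proposition \ref{prop:approx}. We prescribe enough short paths to cut $X$ into small pieces and to recover its distances. Then we shrink the parts of $X$ that are far from these paths.

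\subsubsection*{Step 1: the pairs}
Choose a locally finite family of relatively compact chart domains $U_j$, $j\ge1$, with $\diam U_j<\eps$. Each is identified with an open disk or half-disk of radius $3$ centred at the origin. We choose them so that the concentric closed disks or half-disks $K_j$ of radius $1$ cover $X$.

Divide the circle or half-circle of radius $2$ in $U_j$ into finitely many arcs. We take the arcs so short that, if $x$ and $y$ are the endpoints of one of them, then $\overline B(x,2d(x,y))$ is a compact subset of $U_j\setminus K_j$ which, together with the arc, lies on one side of a line through the origin. These pairs $(x,y)$ are the \emph{pairs of the first kind}. For them we set $\eta=d(x,y)$.

Next, choose $0<l_j<\eps$ so that $\overline N(K_j,6l_j)$ is a compact subset of $U_j$. Let
\[
 n_j=\frac{2\eps}{l_j}+1
 \quad\text{and}\quad
 \eps_j=\min\Bigl\{\frac{l_j}{2},\ \frac{2^{-j}\eps}{n_j}\Bigr\}.
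\]
Let $S\subset X$ be a locally finite set that contains the points of all pairs of the first kind, and such that every point of $\overline N(K_j,l_j)$ is within distance $\eps_j$ of $S$. For each $j$, the \emph{pairs of the second kind} are the pairs of distinct points $x,y\in S\cap\overline N(K_j,2l_j)$ with $d(x,y)\le2l_j$. For them we set $\eta=\eps_j$. A pair may be listed for several $j$.

For each $j$ there are finitely many pairs, and their balls are compact subsets of $U_j$. So Proposition \ref{prop:core} applies and gives $g$, $u$ and paths $\beta_i$. Let $\Sigma$ be the union of these paths. It is a closed set.

We claim that every component of $X\setminus\Sigma$ is contained in some $U_j$. Indeed, the paths of the first kind in $U_j$ concatenate to a path in $U_j\setminus K_j$. If $U_j$ is a disk, this is a loop winding once around $K_j$. If $U_j$ is a half-disk, we obtain such a loop by reflection. In both cases, a connected set that meets $K_j$ and misses $\Sigma$ stays in $U_j$. The claim follows since the $K_j$ cover $X$.

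In particular, the closure of each component is compact, and its image under $u$ has diameter at most $3\eps$.

\subsubsection*{Step 2: shrinking the distant parts}
Let $\rho=d_g(\cdot,\Sigma)$, and define
\[
 g'=(\lambda\circ\rho)^2g,
 \quad\text{where}\quad
 \lambda(t)=\min\{1,(2\eps/t)^2\}.
\]
As $g'\le g$, properties (b) and (c) of Proposition \ref{prop:core} remain valid for $g'$. By the compactness just noted, every $x\in X$ is joined to $\Sigma$ by a path of $g$-length $\rho(x)$. Along this path $\rho$ decreases at unit speed, so
\begin{equation}\label{eq:near}
 d_{g'}(x,\Sigma)\le\int_0^\infty\lambda\,dt=4\eps .
\end{equation}

We show that
\begin{equation}\label{eq:lower}
 d_{g'}\ge d-8\eps .
\end{equation}
Consider a path from $x$ to $y$. Call a maximal subpath in $X\setminus\Sigma$ \emph{deep} if $\rho$ exceeds $2\eps$ somewhere on it. By uniform continuity, there are finitely many deep subpaths. Outside them we have $g'=g$, and $u$ is $1$-Lipschitz with respect to $g$. Across a deep subpath, $u$ changes by at most $3\eps$. If both of its ends are on $\Sigma$, its $g'$-length is at least $4\eps$. There are at most two other deep subpaths, namely those containing $x$ or $y$. So the $g'$-length of the whole path is at least
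\[
 \norm{u(x)-u(y)}-6\eps\ge d(x,y)-8\eps .
\]

\subsubsection*{Step 3: the upper bound for distances}
Let $D$ be the polyhedral metric given by Lemma \ref{lem:poly} for $g'$. We take $\vartheta\le1$ so small that \eqref{eq:area} holds and that each $\beta_i$ has $D$-length at most $d(x_i,y_i)+2\eta_i$. This last quantity is at most $3\eps$ for both kinds of pairs. By \eqref{eq:lower}, we have $D\ge d-8\eps$.

Consider first $a,a'\in S$. Join them by a path $\sigma$ of length at most $d(a,a')+\eps$, parametrized by arc length. We divide $\sigma$ into steps as follows. If a step starts at a point $p$, we pick $j$ with $p\in K_j$ and follow $\sigma$ for length $l_j$, or until it ends. We say that this step has \emph{type} $j$. The process terminates because $\sigma$ meets only finitely many $K_j$.

The length of any subpath of $\sigma$ exceeds the distance between its endpoints by at most $\eps$. So the starting times of the steps of type $j$ lie in an interval of length $\diam K_j+\eps\le2\eps$, and they are $l_j$-separated. Hence there are at most $n_j$ steps of type $j$.

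Replace each division point by a nearest point of $S$. Both endpoints of a step of type $j$ move by at most $\eps_j$. The new points either coincide or form a pair of the second kind for the index $j$. Their $D$-distance is therefore at most the length of the step plus $4\eps_j$. Summing over the steps gives
\[
 D(a,a')\le d(a,a')+\eps+\sum_j4n_j\eps_j\le d(a,a')+5\eps .
\]

Now let $x\in X$ be arbitrary. By \eqref{eq:near}, we have $D(x,\Sigma)\le8\eps$. So there is $a\in S$ with $D(x,a)\le11\eps$, and then $d(x,a)\le19\eps$. Consequently, for all $x,y\in X$,
\[
 D(x,y)\le22\eps+\bigl(d(x,y)+38\eps\bigr)+5\eps=d(x,y)+65\eps .
\]
This completes the proof of Proposition \ref{prop:approx}. \qed

\subsection{Proof of Proposition \ref{prop:finsler}}
In the proof of Lemma \ref{lem:k}, pull back $q_h$ instead of $q_h^*$. By Lemma \ref{lem:push}, the conclusions of Lemma \ref{lem:k} then hold with $\Hm^2|_E$ in place of $\nu$, except that $q_0$ need not be quadratic.

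Sections \ref{sec:paths}, \ref{sec:general} and \ref{sec:length} use quadratic gauges only in order to apply Lemma \ref{lem:poly}. Omitting that lemma, we obtain Proposition \ref{prop:approx} for continuous Finsler metrics, with $\Hm^2|_E$ in place of $\nu$. The claim follows as in \eqref{eq:limsup}. \qed

\section{The limit measures}\label{sec:measures}

The main point left in Theorem \ref{thm:measures} is a lower bound for the area.

\begin{prop}\label{prop:lower}
If $(d_n)$ is any polyhedral approximation of $(X,d)$, then
\[
 \liminf_{n\to\infty}\Hm^2_{d_n}(U)\ge\nu(U)
 \quad\text{for every open }U\subset X .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:measures} assuming Proposition \ref{prop:lower}]
Suppose that $\Hm^2_{d_n}\to m$ weakly. If $A$ is compact and $U\supset A$ is open and relatively compact, then
\[
 m(\overline U)\ge\limsup_{n\to\infty}\Hm^2_{d_n}(\overline U)\ge\nu(U)\ge\nu(A).
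\]
Shrinking $U$ to $A$ shows that $m\ge\nu$.

Conversely, by \eqref{eq:limsup} and Proposition \ref{prop:lower}, the areas of the metrics from Proposition \ref{prop:approx} converge weakly to $\nu$ as $\eps\to0$. Given $m\ge\nu$, it remains to add the area $m-\nu$.

Let $d_P$ be the polyhedral length metric constructed for a given $\eps$, that is, the metric $d_P$ of Section \ref{sec:general} or the metric $D$ of Section \ref{sec:length}. Partition $X$ into a locally finite family of non-empty relatively compact Borel sets $A_i$, $i\ge1$, of diameter at most $\eps$. Choose a locally finite family of disjoint flat squares $R_i\subset N(A_i,\eps)$, each inside a face of $d_P$ and of side length at most $2^{-i}\eps$.

Divide $R_i$ into $L^2$ equal squares, and erect over each of them a pyramid of height $t\le\eps$. For $t=\eps$, the total area tends to infinity with $L$. So we can choose $L$ and $t$ for which the area increases by exactly $(m-\nu)(A_i)$. Identifying the new surface with $X$ by vertical projection, we obtain a polyhedral metric $d_P'\ge d_P$.

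The lengths of the sides of the small squares are unchanged. Hence every point of $R_i$ is within $d_P'$-distance $3\eps$ of $\partial R_i$. A path can be made to avoid the interior of $R_i$ by following $\partial R_i$ between its first and last visits, at an additional cost of at most $2\cdot2^{-i}\eps$. It follows that $d_P'\le d_P+C\eps$ for an absolute constant $C$.

In the length case we use $d_P'$ itself. In general, we use $d_P'$ in place of $d_P$ in the definition of $D$ in Section \ref{sec:general}. This is possible because $u$ is still $1$-Lipschitz. As $\eps\to0$, the resulting metrics converge uniformly to $d$, and the added areas converge weakly to $m-\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By Lemma \ref{lem:push}, we have $\nu(U)=a_{q_h^*}(h^{-1}(U))$. Let $\rho\in L^2_{\loc}(Z)$ be an upper gradient of $h$, and fix $0<\eta<1$.

Consider a point $z_0\in h^{-1}(U)$ at which $s=s_{z_0}$ is a norm. We assume that $z_0$ belongs to, and is a density point of, one of the sets $F=F_i$ from Section \ref{sec:param}. We also assume that it is a Lebesgue point of $\rho^2$ and of $J(q_h^*)$. These conditions hold for $a_{q_h^*}$-almost every point of $h^{-1}(U)$.

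After an affine change of coordinates, $z_0=0$ and $q_h^*(z_0)$ is the Euclidean form. We write $\Delta_r$ for the closed disk of radius $r$ about $0$. By John's theorem \cite{Bal91}, there are finitely many unit vectors $w_l$ and numbers $\lambda_l>0$ such that
\[
 w_l\cdot z\le s(z)
 \quad\text{and}\quad
 \sum_l\lambda_l(w_l\cdot z)w_l=z
 \quad\text{for all }z\in\R^2 .
\]
Taking the trace gives $\sum_l\lambda_l=2$. For small $r$, define on $X$
\[
 f_l(x)=\min_{z\in F\cap\Delta_r}\bigl(w_l\cdot z+d(x,h(z))\bigr)
 \quad\text{and}\quad
 \Phi=\sum_l\lambda_lf_lw_l .
\]
Define $f_{l,n}$ and $\Phi_n$ in the same way, with $d_n$ in place of $d$. Then $\Phi_n\to\Phi$ uniformly.

The maps $\Phi_n$ do not increase area; this is the observation of Burago and Ivanov \cite{BI95}. Indeed, on a face of $d_n$ we have $|df_{l,n}|\le1$ almost everywhere. Since $|\sum_l\lambda_lt_lw_l|^2\le\sum_l\lambda_lt_l^2$ for all real numbers $t_l$, the squared Hilbert--Schmidt norm of $d\Phi_n$ is at most $\sum_l\lambda_l=2$. So the Jacobian of $\Phi_n$ is at most $1$, and
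\begin{equation}\label{eq:BI}
 \mathcal L^2(\Phi_n(A))\le\Hm^2_{d_n}(A)
 \quad\text{for all compact }A\subset X .
\end{equation}

By \eqref{eq:md}, we have $f_l(h(z))=w_l\cdot z+o(r)$ uniformly for $z\in F\cap\Delta_r$. Hence $\Phi(h(z))=z+o(r)$ on that set. Integrating in polar coordinates, we find a radius $r'\in[r/2,r]$ for which
\[
 \Hm^1(\partial\Delta_{r'}\setminus F)=o(r)
 \quad\text{and}\quad
 \int_{\partial\Delta_{r'}}\rho^2\,d\Hm^1=O(r).
\]
Every point of $\partial\Delta_{r'}$ is joined to $F$ by an arc of length $o(r)$. By the Cauchy--Schwarz inequality, the image of this arc under $h$ has length $o(r)$ as well. So for all small $r$, the disk $\Delta=\Delta_{r'}$ lies in $h^{-1}(U)$ and satisfies
\begin{equation}\label{eq:circle}
 |\Phi(h(z))-z|<\eta r'\ \text{ on }\partial\Delta
 \quad\text{and}\quad
 a_{q_h^*}(\Delta)\le(1+\eta)\pi(r')^2 .
\end{equation}

These disks cover almost every point at arbitrarily small scales, with an eccentricity that depends only on the point. Let $M<\nu(U)$. By the Vitali covering theorem, finitely many of the disks are disjoint and have total $a_{q_h^*}$-measure greater than $M$.

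Choose a homeomorphism $H\colon Z\to\Int X$ so close to $h$ that it maps these disks into $U$, and that the first inequality in \eqref{eq:circle} holds for each of them with $H$ in place of $h$. For large $n$, it then holds with $\Phi_n\circ H$ in place of $\Phi\circ h$. By degree theory, $\Phi_n(H(\Delta))$ contains the disk of radius $(1-\eta)r'$ about $0$. Now \eqref{eq:BI} and \eqref{eq:circle} give
\[
 \Hm^2_{d_n}(H(\Delta))\ge\frac{(1-\eta)^2}{1+\eta}\,a_{q_h^*}(\Delta).
\]
The sets $H(\Delta)$ are disjoint subsets of $U$. Summing over them, and then letting $\eta\to0$ and $M\to\nu(U)$, proves the claim.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Our proof is a bootstrap. The approximation theorem of \cite{NR26}, with its unspecified constant, yields the parametrization in Theorem \ref{thm:unif}, and the parametrization yields the sharp constant. We use only the topological properties and the Sobolev regularity of $h$, and not the bound on its dilatation. By Theorem \ref{thm:measures}, the set $E$ is independent of $h$ up to a null set.

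Proposition \ref{prop:finsler} transfers area inequalities from Finsler surfaces to metric surfaces with no loss in the constant. As an example, let $d$ be a length metric on the projective plane with finite Hausdorff $2$-measure, and let $\operatorname{sys}(d)$ be the infimal length of a non-contractible loop. Then
\[
 \Hm^2_d(\R P^2)\ge\frac2\pi\operatorname{sys}(d)^2 .
\]
For Finsler metrics, this is Ivanov's extension of Pu's inequality \cite{Iva11}, since the Holmes--Thompson area is at most the Hausdorff measure. So it suffices to check that $\liminf_n\operatorname{sys}(d_n)\ge\operatorname{sys}(d)$ when length metrics $d_n$ converge uniformly to $d$. Fix $s>0$ such that every set of diameter at most $4s$ lies in a disk. Divide a loop of $d_n$-length $L$ into at most $L/s+1$ arcs of $d_n$-length at most $s$, and replace each arc by a shortest path of $d$. For large $n$, the new loop is homotopic to the old one, and its $d$-length is at most $L+(L/s+1)\sup|d_n-d|$.

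Finally, our construction is not quantitative. It gives no bound on the number of triangles needed to reach a given accuracy.

\end{document}
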